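\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{enumerate, amsmath, amssymb, amsthm, xcolor, a4wide, hyperref}
\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true, citecolor=darkblue, linkcolor=darkblue}

\newtheorem{theorem}{Theorem}[part]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\defn}[1]{\textsl{\color{darkblue} #1}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
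\newcommand{\cG}{\mathcal{G}}
\newcommand{\rev}{^{\mathrm{rev}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Filt}{Filt}

\makeatletter
\def\part{\@startsection{part}{1}\z@{.7\linespacing\@plus\linespacing}{.8\linespacing}{\LARGE\sffamily\centering}}
\@addtoreset{section}{part}
\makeatother
\renewcommand{\thesection}{\arabic{part}.\arabic{section}}

\title{Hamiltonian cycles in non-kissing associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the flip graph of every finite non-kissing complex with more than two facets has a Hamiltonian cycle.
Equivalently, the support $\tau$-tilting modules of a representation-finite gentle algebra admit a cyclic Gray code by mutations.
This applies in particular to all accordion complexes and all grid associahedra.
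The proof presents the non-kissing lattice as a tower of lattice quotients whose fibers are chains, and uses extensions between bricks to overcome a parity obstruction.
We also obtain greedy Hamiltonian paths for a larger class of algebras, which is closed under quotients.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Flips and Hamiltonian cycles}

Y.~Palu, V.~Pilaud and P.-G.~Plamondon~\cite{PPP} attached to each gentle bound quiver~$\bar Q = (Q,I)$ a simplicial complex of walks, called its non-kissing complex, and identified it with the support $\tau$-tilting complex of the algebra~$kQ/I$.
When this complex is finite, they proved that its flip graph is both the Hasse diagram of a lattice and the graph of a simple polytope, the non-kissing associahedron.
These results extend two classical features of the flip graph on the triangulations of a convex polygon.

A third classical feature of that graph is the existence of a Hamiltonian cycle, due to J.~Lucas~\cite{Lucas}.
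Such a cycle is a Gray code: it lists every triangulation once, and changes a single diagonal at each step.
Our main result (Theorem~\ref{thm:main}) extends this property to all finite non-kissing complexes.

\begin{theorem*}
Let~$\bar Q$ be a gentle bound quiver with at least two vertices and a finite non-kissing complex.
Then the graph of the non-kissing associahedron of~$\bar Q$ has a Hamiltonian cycle.
\end{theorem*}

No planarity or acyclicity is required of the quiver, and loops are allowed.

\subsection*{Serial vertices and parity}

Although the statement is combinatorial, the proof mostly takes place in the module category.
Deleting a vertex~$v$ from the quiver of a $\tau$-tilting finite algebra defines a quotient of its lattice of torsion classes.
We call~$v$ \emph{serial} when no two bricks supported at~$v$ are Hom-orthogonal.
The fibers of the quotient are then chains.
A \emph{serial order} lists the vertices so that each becomes serial once its predecessors have been deleted.
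The next statement combines Corollary~\ref{coro:serialOrder} and Theorem~\ref{thm:path}.

\begin{theorem*}
If a $\tau$-tilting finite algebra has a serial order, then a greedy rule produces a Hamiltonian path in its support $\tau$-tilting graph.
Every quotient of a representation-finite gentle algebra has a serial order.
\end{theorem*}

The path runs through the fibers alternately upwards and downwards.
This procedure lifts a Hamiltonian cycle to a Hamiltonian cycle only when the number of fibers is even.
The odd case does occur, since infinitely many Catalan numbers are odd, and it is the main difficulty.
We handle it by cutting the fiber over the zero torsion class into pieces, each of which is visited by a detour from a neighboring fiber.
The available detours are read off from extensions between simple and uniserial modules.
With at least five vertices, we show that suitable detours exist for the quiver or for its reverse, unless~$v$ is isolated or an involution forces the number of fibers to be even.

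\subsection*{Grid and dissection bound quivers}

The two families of examples which motivated~\cite{PPP} satisfy our hypothesis, as do the quivers of the classical polytopes:
\begin{enumerate}[(i)]
\item \textbf{Grid quivers}: The Hasse diagrams of the Grid-Tamari lattices of T.~McConville~\cite{McConville} are Hamiltonian, as soon as they have more than two vertices. This includes the Grassmann associahedra of F.~Santos, C.~Stump and V.~Welker~\cite{SSW}.
\item \textbf{Dissection quivers}: For any dissection of a polygon with at least two diagonals, the flip graph of the accordion complex~\cite{MannevillePilaud} is Hamiltonian. Quadrangulations give the Stokes polytopes.
\item \textbf{Paths and double chains}: Oriented paths give back the theorem of~\cite{Lucas}. The double chains of Example~\ref{exm:doubleChain} give back the Hamiltonicity of the permutahedron.
\end{enumerate}

\subsection*{Limits of the results}

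We fall short of a theorem for all $\tau$-tilting finite algebras: our method already fails for the path algebra of type~$D_4$ in Remark~\ref{rem:D4}.
The paper also makes no progress on a central open problem of the subject, L.~Demonet's conjecture that a $\mathbf{g}$-vector fan containing all lattice points is finite (see~\cite{Mousav} for its current status).

\subsection*{Organization}

Part~\ref{part:serial} describes the tower of quotients.
It starts with background in Section~\ref{sec:recollections}, studies the deletion of a vertex in Section~\ref{sec:deletion}, and finds serial vertices in gentle quivers in Section~\ref{sec:free}.
Part~\ref{part:gray} constructs the Gray codes.
Paths are treated in Section~\ref{sec:paths}.
Sections~\ref{sec:detours} and~\ref{sec:parity} provide the detours and the parity statements, which are combined in Section~\ref{sec:cycles}.

\subsection*{Connections to earlier and recent work}

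\begin{enumerate}[(i)]
\item Alternating traversals go back to the Steinhaus--Johnson--Trotter algorithm. They underlie the greedy framework of E.~Hartung, H.~Hoang, T.~M\"utze and A.~Williams~\cite{HHMW}, which gives Hamiltonian paths for lattice quotients of the weak order~\cite{HoangMutze} and was extended to supersolvable arrangements in~\cite{BCMMM}. Section~\ref{sec:paths} is their argument, applied to torsion classes. No arrangement is needed here. This matters because the regions of the $\mathbf{c}$-vector arrangement of a gentle quiver need not form a lattice~\cite[Part~4]{PPP}.
\item F.~Hurtado and M.~Noy~\cite{HurtadoNoy} corrected the parity for triangulations by a local modification. S.~Backman, H.~Hoang and D.~Poliakova~\cite{BHP} recently did so for $2$-associahedra, using what they call phase-switching edges. Our detours serve the same purpose.
\item Certain non-kissing complexes triangulate flow polytopes~\cite{vonBell}. For these, our tower is close in spirit to the vertex-by-vertex subdivision of A.~Postnikov and R.~Stanley, as presented in~\cite{MeszarosMorales}.
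\end{enumerate}

\subsection*{Conventions}

We work over an algebraically closed field~$k$; the non-kissing complex does not depend on this choice.
Algebras are finite-dimensional and of the form~$kQ/I$ with~$I$ admissible, and modules are finite-dimensional right modules.
The path~$\alpha\beta$ follows first~$\alpha$ and then~$\beta$.
We write~$S_v$ and~$P_v$ for the simple and the indecomposable projective module at a vertex~$v$, and~$\lessdot$ for cover relations.


\part{Serial vertices}
\label{part:serial}

We first collect the results that we use without proof~(\ref{sec:recollections}).
We then give a criterion for the deletion of a vertex to have chains as fibers~(\ref{sec:deletion}), and verify it for gentle algebras~(\ref{sec:free}).

\section{Recollections on torsion classes and gentle algebras}
\label{sec:recollections}

\subsection{Torsion classes}

A \defn{torsion class} of an algebra~$A$ is a class of modules closed under quotients and extensions.
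Torsion classes form a lattice~$\tors A$ under inclusion, and~$A$ is \defn{$\tau$-tilting finite} exactly when this lattice is finite~\cite{DIJ}.
In that case, we denote by~$\cG(A)$ its Hasse diagram, seen as an undirected graph.
For a class~$\cX$ of modules, $\cX^\perp$ consists of the modules~$M$ with~$\Hom(\cX,M) = 0$, and~${}^\perp\cX$ is defined dually.
The map~$\cT \mapsto \cT^\perp$ is an order-reversing bijection from torsion classes to torsion-free classes.
Combined with vector space duality, it shows that~$\cG(A^{\mathrm{op}}) \cong \cG(A)$.

A \defn{brick} is a module whose endomorphism algebra is~$k$.
Two modules are \defn{Hom-orthogonal} if there is no nonzero morphism between them in either direction.

\begin{theorem}
\label{thm:known}
Let~$A$ be a $\tau$-tilting finite algebra with~$n$ vertices.
\begin{enumerate}[(i)]
\item \textup{\cite{AIR, DIJ}} The graph~$\cG(A)$ is the mutation graph of support $\tau$-tilting modules. It is $n$-regular.
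\item \textup{\cite{Asai, DIRRT}} For each cover~$\cT \lessdot \cU$, there is a unique brick in~$\cU \cap \cT^\perp$, called the \defn{label} of the cover. Two distinct upper covers of a torsion class have Hom-orthogonal labels.
\item \textup{\cite{Jasso, DIRRT, AsaiPfeifer}} Let~$\cT \lessdot \cU$ and~$\cT \lessdot \cU'$ be distinct covers, with labels~$B$ and~$B'$. The extension closure~$\cW = \Filt(B,B')$ is equivalent to the module category of a finite-dimensional algebra, with simple objects~$B$ and~$B'$. There is a label-preserving isomorphism from the interval~$[\cT, \cU \vee \cU']$ to the lattice of torsion classes of~$\cW$.
\item \textup{\cite{DIRRT}} For a quotient algebra~$A'$ of~$A$, the map~$\cT \mapsto \cT \cap \md A'$ is a surjective lattice morphism~$\tors A \to \tors A'$. It sends a cover labeled by an $A'$-module to a cover with the same label, and contracts all other covers.
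\end{enumerate}
\end{theorem}

It follows from~(ii) that the labels along a chain are pairwise distinct.
The upper covers of the zero class are labeled by the simple modules.

\subsection{Gentle algebras}

A bound quiver~$\bar Q = (Q,I)$ is \defn{gentle} when:
\begin{itemize}
\item all indegrees and outdegrees are at most two, and~$I$ is generated by paths of length two;
\item among the paths of length two starting with a given arrow, at most one lies in~$I$ and at most one does not;
\item the same holds for the paths of length two ending with a given arrow.
\end{itemize}
A path outside~$I$ never repeats an arrow, because~$kQ/I$ is finite-dimensional.
The reversed quiver~$\bar Q\rev$ is gentle, and so is the quiver~$\bar Q \ssm v$ obtained by deleting a vertex~$v$.

A \defn{string} is a reduced word~$\rho$ of composable arrows and inverse arrows, such that neither~$\rho$ nor~$\rho^{-1}$ has a factor in~$I$.
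Vertices count as strings of length zero.
Each string defines an indecomposable module~$M(\rho) \cong M(\rho^{-1})$.
If there are finitely many strings, then there are no other indecomposable modules~\cite{ButlerRingel}.
We will use the following property of a prefix~$\sigma$ of~$\rho$.
The module~$M(\sigma)$ is a quotient of~$M(\rho)$ unless the next letter is an inverse arrow, and it is a submodule of~$M(\rho)$ unless the next letter is an arrow.

\begin{theorem}
\label{thm:PPP}
Let~$\bar Q$ be a gentle bound quiver with~$n$ vertices, and let~$A = kQ/I$.
\begin{enumerate}[(i)]
\item \textup{\cite[Thm.~2.46]{PPP}, \cite{Plamondon}} The non-kissing complex of~$\bar Q$ is finite if and only if~$A$ is $\tau$-tilting finite, if and only if~$\bar Q$ has finitely many strings.
\item \textup{\cite[Thms.~2.46 and~4.27]{PPP}} In this case, the flip graph of the non-kissing complex is isomorphic to~$\cG(A)$ and is the graph of a simple $n$-dimensional polytope, the \defn{non-kissing associahedron}.
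\end{enumerate}
\end{theorem}

We then say that~$\bar Q$ is \defn{of finite type}.
Walks themselves will only be needed in Lemma~\ref{lem:loop}.

\section{Deleting a vertex}
\label{sec:deletion}

Consider a $\tau$-tilting finite algebra~$A$ with~$n$ vertices, and fix a vertex~$v$ with idempotent~$\varepsilon_v$.
We write
\[
A' = A/A\varepsilon_vA
\qquad\text{and}\qquad
\pi : \tors A \to \tors A', \quad \cT \mapsto \cT \cap \md A'.
\]
An edge of~$\cG(A)$ is \defn{vertical} if~$\pi$ contracts it.
By Theorem~\ref{thm:known}\,(iv), this happens exactly when its label~$B$ is \defn{supported at~$v$}, meaning that~$B\varepsilon_v \ne 0$.

\begin{lemma}
\label{lem:sections}
For each~$\cC \in \tors A'$, the fiber~$\pi^{-1}(\cC)$ is an interval~$[\cC^-, \cC^+]$ with~$\cC^- \ne \cC^+$.
The maps~$\cC \mapsto \cC^-$ and~$\cC \mapsto \cC^+$ send covers to covers and preserve their labels.
\end{lemma}

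\begin{proof}
The subcategory~$\md A'$ of~$\md A$ is closed under submodules, quotients and extensions.
Its torsion classes are therefore the torsion classes of~$A$ that it contains, and likewise for torsion-free classes.
Let~$\cF = \cC^\perp \cap \md A'$, and set~$\cC^- = \cC$ and~$\cC^+ = {}^\perp\cF$.
Both lie in the fiber over~$\cC$, and~$S_v$ belongs to~$\cC^+$ but not to~$\cC^-$.
If~$\pi(\cT) = \cC$, then the image of any morphism from~$\cT$ to~$\cF$ lies in~$\cC \cap \cF = 0$, so that~$\cC^- \subseteq \cT \subseteq \cC^+$.

The two maps are isomorphisms from~$\tors A'$ to the intervals~$[0, \md A']$ and~$[{}^\perp(\md A'), \md A]$ of~$\tors A$.
Hence they preserve covers.
As they are sections of~$\pi$, they preserve labels by Theorem~\ref{thm:known}\,(iv).
\end{proof}

\begin{definition}
The vertex~$v$ is \defn{serial} if no two bricks supported at~$v$ are Hom-orthogonal.
A \defn{serial order} of~$A$ is an ordering~$v_1, \dots, v_n$ of its vertices such that each~$v_i$ is serial for the quotient of~$A$ by the idempotents of~$v_1, \dots, v_{i-1}$.
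\end{definition}

\begin{proposition}
\label{prop:chains}
If~$v$ is serial, then every fiber of~$\pi$ is a chain.
\end{proposition}

\begin{proof}
A finite interval which is not a chain contains an element with two distinct upper covers in the interval.
In a fiber, the two corresponding labels would be supported at~$v$, and Hom-orthogonal by Theorem~\ref{thm:known}\,(ii).
\end{proof}

\begin{remark}
\label{rem:quotients}
A brick over a quotient of~$A$ is a brick over~$A$.
A serial order of~$A$ thus restricts to a serial order on the vertices of any quotient algebra.
\end{remark}

\section{Free vertices of gentle quivers}
\label{sec:free}

\begin{definition}
A vertex~$v$ of a gentle bound quiver is \defn{free} if it has at most one incoming arrow~$\alpha$ and at most one outgoing arrow~$\beta$, and if~$\alpha\beta \in I$ when both exist.
It is \defn{isolated} if no arrow joins it to another vertex.
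\end{definition}

A free vertex can occur in a string only as an endpoint.
A free vertex with a loop is isolated.

\begin{example}
In the quiver of a dissection, a diagonal is free if it is the only diagonal bounding some cell.
In a grid quiver, with arrows pointing north and east, the leftmost vertex of the top row is free.
\end{example}

\begin{example}
\label{exm:doubleChain}
The \defn{double chain} on the vertices~$w_0, \dots, w_q$ has arrows~$\delta_j : w_j \to w_{j+1}$ and~$\gamma_j : w_{j+1} \to w_j$, and relations~$\delta_j\gamma_j$ and~$\gamma_j\delta_j$, for~$0 \le j < q$.
Its two extreme vertices are free.
Its lattice of torsion classes is the weak order on the permutations of~$q+2$ letters, see~\cite{DIRRT}.
\end{example}

\begin{proposition}
\label{prop:free}
A gentle bound quiver is of finite type if and only if it can be emptied by successively deleting free vertices.
\end{proposition}

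\begin{proof}
Finite type is preserved by deletion.
For the direct implication, it thus suffices to find one free vertex in a nonempty quiver of finite type.
Take a string of maximal length.
If its length is zero, then all vertices are free.
Suppose that its last letter is an arrow~$\alpha$, with target~$v$.
Since the string cannot be extended, $\alpha$ is the only arrow entering~$v$, and~$\alpha\beta \in I$ for every arrow~$\beta$ leaving~$v$.
Gentleness allows at most one such~$\beta$, so~$v$ is free.
The case where the last letter is an inverse arrow is dual.

Conversely, let~$v$ be free.
Any string of length at least two is obtained from a string of~$\bar Q \ssm v$ by adding at most one letter at each end.
Hence~$\bar Q$ is of finite type whenever~$\bar Q \ssm v$ is.
\end{proof}

\begin{lemma}
\label{lem:comparison}
Let~$v$ be a free vertex of a gentle bound quiver of finite type.
Then~$v$ is serial.
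Moreover, a string of positive length with both endpoints at~$v$ never defines a brick.
\end{lemma}

\begin{proof}
Consider two distinct strings~$\rho, \rho'$ starting at~$v$, and their longest common prefix~$\sigma$.
At most one arrow and at most one inverse arrow can extend~$\sigma$.
This follows from gentleness if~$\sigma$ has positive length, and from the freeness of~$v$ otherwise.
Give each of~$\rho$ and~$\rho'$ the value~$1$, $0$ or~$-1$, according to whether~$\sigma$ is followed by an arrow, by nothing, or by an inverse arrow.
The two values differ, say that of~$\rho$ is larger.
Then~$M(\sigma)$ is a quotient of~$M(\rho)$ and a submodule of~$M(\rho')$, which gives a nonzero morphism~$M(\rho) \to M(\rho')$.
Every indecomposable module supported at~$v$ comes from a string starting at~$v$, so~$v$ is serial.

If~$\rho$ has positive length and also ends at~$v$, we can take~$\rho' = \rho^{-1}$, as a nonempty reduced word differs from its inverse.
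The prefix~$\sigma$ is then strict, and we get a nonzero non-invertible endomorphism of~$M(\rho)$.
\end{proof}

Proposition~\ref{prop:free}, Lemma~\ref{lem:comparison} and Remark~\ref{rem:quotients} yield the following.

\begin{corollary}
\label{coro:serialOrder}
Every quotient of a representation-finite gentle algebra has a serial order.
\end{corollary}


\part{Gray codes}
\label{part:gray}

We now prove the main result of the paper.

\begin{theorem}
\label{thm:main}
If~$\bar Q = (Q,I)$ is a gentle bound quiver of finite type with at least two vertices, then the graph~$\cG(kQ/I)$ has a Hamiltonian cycle.
\end{theorem}

We first lift paths and even cycles along~$\pi$~(\ref{sec:paths}).
Odd cycles are lifted with the help of detours~(\ref{sec:detours}), and the quivers lacking these detours are dealt with by parity~(\ref{sec:parity}).

\section{Alternating lifts}
\label{sec:paths}

Let~$A$ be a $\tau$-tilting finite algebra with a serial vertex~$v$, and keep the notation of Section~\ref{sec:deletion}.

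\begin{lemma}
\label{lem:zigzag}
Let~$\cC_1, \dots, \cC_m$ be a path in~$\cG(A')$ and let~$\epsilon \in \{-,+\}$.
There is a path in~$\cG(A)$ which starts at~$\cC_1^\epsilon$, visits exactly the elements of the fibers over~$\cC_1, \dots, \cC_m$, and uses all the vertical edges of these fibers.
If~$m$ is even, it ends at~$\cC_m^\epsilon$.
In particular, if~$\cG(A')$ has a Hamiltonian cycle of even length, then~$\cG(A)$ has a Hamiltonian cycle.
\end{lemma}

\begin{proof}
The fibers are chains by Proposition~\ref{prop:chains}.
Traverse them one after the other in alternating directions, passing from one to the next along the edge~$\cC_i^-\cC_{i+1}^-$ or~$\cC_i^+\cC_{i+1}^+$ of Lemma~\ref{lem:sections}.
For the last statement, close the path with the edge~$\cC_m^\epsilon\cC_1^\epsilon$.
\end{proof}

Given a serial order~$v_1, \dots, v_n$, define the \defn{index} of an edge of~$\cG(A)$ as the least~$i$ such that its label is supported at~$v_i$.

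\begin{theorem}
\label{thm:path}
Let~$A$ be a $\tau$-tilting finite algebra with a serial order.
Starting at the zero class, repeatedly move to an unvisited neighbor along an edge of least possible index.
Then there is never a tie, and the resulting path is Hamiltonian.
\end{theorem}

\begin{proof}
We argue by induction on~$n$, the case~$n = 1$ being clear.
Take~$v = v_1$, so that the vertical edges are those of index~$1$.
Let~$0 = \cC_1, \dots, \cC_m$ be the Hamiltonian path that the rule produces for~$A'$.
We claim that the rule for~$A$ follows its alternating lift.

Suppose that the rule has exhausted the fibers over~$\cC_1, \dots, \cC_{i-1}$ and has just entered the fiber over~$\cC_i$ at one end.
Vertical edges have priority, so it proceeds to the other end~$\cC_i^\epsilon$.
By regularity and Lemma~\ref{lem:sections}, the $n-1$ non-vertical edges at~$\cC_i^\epsilon$ lead to the classes~$\cC^\epsilon$ with~$\cC$ adjacent to~$\cC_i$.
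They have the same labels as in~$\cG(A')$, and~$\cC^\epsilon$ has been visited exactly when~$\cC$ is one of~$\cC_1, \dots, \cC_{i-1}$.
The rule therefore selects~$\cC_{i+1}^\epsilon$ if~$i < m$, and stops if~$i = m$.
\end{proof}

\section{Detours through the zero fiber}
\label{sec:detours}

In this section, $\bar Q$ is a gentle bound quiver of finite type with~$n$ vertices, $A = kQ/I$, and~$v$ is a free vertex which is not isolated.

\subsection{The zero fiber}

\begin{notation}
\label{not:path}
Let~$\delta_0\delta_1\cdots$ be the longest path outside~$I$ which starts at~$v$.
If it returns to~$v$, then it stops there.
We denote its successive vertices by~$v = w_0, w_1, \dots, w_q$, leaving out a possible final return to~$v$.
The vertices~$w_1, \dots, w_q$ differ from~$v$, but there may be repetitions among them.
For~$0 \le j \le q$:
\begin{itemize}
\item $U_j$ is the quotient of length~$j+1$ of the uniserial module~$P_v$. Its socle is~$S_{w_j}$.
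\item $\gamma_j$ is the arrow entering~$w_j$ other than~$\delta_{j-1}$ (for~$j = 0$, the arrow entering~$v$), and~$y_j$ is its source.
\end{itemize}
The arrow~$\gamma_j$ need not exist.
An undefined vertex, such as~$w_{q+1}$, is regarded as distinct from all vertices.
\end{notation}

\begin{lemma}
\label{lem:zeroFiber}
The fiber~$\pi^{-1}(0)$ is a chain~$0 = \cT_0 \lessdot \cT_1 \lessdot \dots \lessdot \cT_{q+1}$, in which~$\cT_j \lessdot \cT_{j+1}$ is labeled by~$U_j$.
For~$0 \le j \le q$ and any vertex~$x \notin \{v, w_j\}$, the class~$\cT_j$ has an upper cover labeled by~$S_x$.
\end{lemma}

\begin{proof}
The top of the fiber is~${}^\perp(\md A')$, the class of modules whose only simple quotient is~$S_v$.
A string module in this class has all its peaks at~$v$, and~$v$ only occurs at endpoints.
So its string is a path starting at~$v$, or has both endpoints at~$v$.
By Lemma~\ref{lem:comparison}, the bricks in this class are among~$U_0, \dots, U_q$.
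The fiber is thus a chain with at most~$q+1$ edges.

Each~$U_j$ is generated by its one-dimensional component at~$v$.
Hence it is a brick, and~$\Hom(U_{j-1}, U_j) = 0$ for~$j \ge 1$.
Let~$\cT_{j+1}$ be the smallest torsion class containing~$U_j$, and let~$\cT_0 = 0$.
These classes lie in the fiber and satisfy~$\cT_j \subseteq \cT_{j+1}$ and~$U_j \in \cT_{j+1} \cap \cT_j^\perp$.
They therefore exhaust the fiber, with the stated labels.

The last assertion is clear for~$j = 0$.
For~$1 \le j \le q$, the class~$\cT_j$ is incident to exactly $n-2$ non-vertical edges.
Since~$\pi(\cT_j) = 0$, these edges are upper covers, and Theorem~\ref{thm:known}\,(iv) shows that their labels are simple modules~$S_x$ with~$x \ne v$.
These labels are distinct and Hom-orthogonal to~$U_j$, which excludes~$x = w_j$.
All of the $n-2$ remaining vertices must then occur.
\end{proof}

\begin{lemma}
\label{lem:ext}
Let~$0 \le j \le q$ and let~$x \ne v$ be a vertex.
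\begin{enumerate}[(i)]
\item $\Ext^1(U_j, S_x)$ has dimension~$1$ if~$x = w_{j+1}$, and vanishes otherwise.
\item $\Ext^1(S_x, U_j) = 0$ if~$x \ne y_j$.
\item $\Ext^1(U_j, U_j) = 0$ if~$j < q$ and~$w_{j+1} \ne w_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let~$K$ be the kernel of the projective cover~$P_v \to U_j$.
It is uniserial with top~$S_{w_{j+1}}$ if~$j < q$, and it is~$0$ or~$S_v$ if~$j = q$.
As~$\Ext^1(U_j, S_x) \cong \Hom(K, S_x)$, we obtain~(i).

The injective hull~$J$ of~$U_j$ has a basis indexed by the paths outside~$I$ which end at~$w_j$.
If~$j \ge 1$, the longest such path with last arrow~$\delta_{j-1}$ is~$\delta_0 \cdots \delta_{j-1}$, because~$v$ is free.
So, for every~$j$, the module~$J/U_j$ has a basis indexed by the paths outside~$I$ with last arrow~$\gamma_j$.
It is either zero or uniserial with socle~$S_{y_j}$.
As~$\Ext^1(S_x, U_j) \cong \Hom(S_x, J/U_j)$, we obtain~(ii).

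Finally, $\Ext^1(U_j, U_j)$ is a quotient of~$\Hom(K, U_j)$.
The arrows~$\delta_i$ are pairwise distinct, so no arrow acts nontrivially on both~$K$ and~$U_j$.
The image of a nonzero morphism~$K \to U_j$ is thus semisimple, and must be both the top of~$K$ and the socle of~$U_j$.
This proves~(iii).
\end{proof}

\subsection{Squares and pentagons}

\begin{definition}
For~$j < \ell$, a \defn{detour} for the segment~$\cT_j, \dots, \cT_\ell$ is a vertical edge~$\cX \lessdot \cX'$ outside the zero fiber, labeled by~$U_j$, such that~$\cT_j \lessdot \cX$ and~$\cT_\ell \lessdot \cX'$.
\end{definition}

A cycle which uses the edge~$\cX\cX'$ and avoids the segment can be enlarged by replacing this edge with the path~$\cX, \cT_j, \dots, \cT_\ell, \cX'$.

\begin{proposition}
\label{prop:detours}
\begin{enumerate}[(i)]
\item If~$n \ge 5$, then each segment~$\cT_j, \cT_{j+1}$ has a detour.
\item If~$j < q$, if there is no loop at~$w_{j+1}$, and if~$y_j \ne w_{j+1}$, then the segment~$\cT_j, \cT_{j+1}, \cT_{j+2}$ has a detour.
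\end{enumerate}
\end{proposition}

\begin{proof}
In case~(i), choose a vertex~$x \notin \{v, w_j, w_{j+1}, y_j\}$.
In case~(ii), take~$x = w_{j+1}$, which differs from~$w_j$ as it carries no loop.
In both cases, Lemma~\ref{lem:zeroFiber} provides a cover~$\cT_j \lessdot \cX$ labeled by~$S_x$, and~$\cX$ lies outside the zero fiber.
Put~$\cX' = \cX \vee \cT_{j+1}$.
By Theorem~\ref{thm:known}\,(iii), the interval~$[\cT_j, \cX']$ is the lattice of torsion classes of~$\cW = \Filt(U_j, S_x)$.

In case~(i), Lemma~\ref{lem:ext} shows that the two simple objects of~$\cW$ have no extension in either direction.
So~$\cW$ is the module category of a product of two local algebras.
The interval is a square, whose maximal chains are labeled by~$(U_j, S_x)$ and~$(S_x, U_j)$.

In case~(ii), Lemma~\ref{lem:ext} and the absence of a loop at~$x$ show that the only nonzero extension group between simple objects of~$\cW$ is~$\Ext^1(U_j, S_x) \cong k$.
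So~$\cW$ is the category of representations of a quiver with two vertices and one arrow, and its third indecomposable object is~$U_{j+1}$.
The interval is a pentagon, whose maximal chains are labeled by~$(U_j, U_{j+1}, S_x)$ and~$(S_x, U_j)$.
The first two edges of the long chain are vertical, so this chain is~$\cT_j \lessdot \cT_{j+1} \lessdot \cT_{j+2} \lessdot \cX'$.

In both cases, the edge~$\cX \lessdot \cX'$ is the desired detour.
\end{proof}

\subsection{Lifting odd cycles}

\begin{definition}
The vertex~$v$ is \defn{blocked} in~$\bar Q$ if~$q$ is even and~$y_j = w_{j+1}$ for all~$0 \le j < q$.
\end{definition}

\begin{proposition}
\label{prop:odd}
Assume that~$n \ge 5$, that~$Q$ has no loop, and that~$v$ is not blocked.
If~$\cG(A')$ has a Hamiltonian cycle of odd length, then~$\cG(A)$ has a Hamiltonian cycle.
\end{proposition}

\begin{proof}
Write the given cycle as~$0, \cC_1, \dots, \cC_m$ with~$m$ even.
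For either sign~$\epsilon$, Lemma~\ref{lem:zigzag} gives a path from~$\cC_1^\epsilon$ to~$\cC_m^\epsilon$ through all nonzero fibers.
Close it through~$0^\epsilon$, where~$0^- = \cT_0$ and~$0^+ = \cT_{q+1}$.
The resulting cycle~$Z^\epsilon$ uses every vertical edge outside the zero fiber, and misses only the elements of the zero fiber other than~$0^\epsilon$.

We now choose~$\epsilon$ and split the missing elements into segments which have detours by Proposition~\ref{prop:detours}.
If~$q$ is odd, take~$\epsilon = -$ and split~$\cT_1, \dots, \cT_{q+1}$ into consecutive pairs.
If~$q$ is even, then there is~$j < q$ with~$y_j \ne w_{j+1}$, and we use the segment~$\cT_j, \cT_{j+1}, \cT_{j+2}$.
The zero fiber has~$j$ elements below this segment and~$q-1-j$ elements above it.
Exactly one of these two numbers is odd.
Take~$\epsilon = -$ if it is the first, and~$\epsilon = +$ if it is the second.
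The other missing elements then split into consecutive pairs.

Choose a detour for each segment.
These edges all belong to~$Z^\epsilon$, and they are pairwise distinct because their labels are.
Inserting every segment along its detour yields a Hamiltonian cycle.
\end{proof}

\section{Parity}
\label{sec:parity}

The obstructions in Proposition~\ref{prop:odd} are loops and blocked vertices.
We show that a loop, or a vertex blocked in both~$\bar Q$ and~$\bar Q\rev$, forces an even number of fibers.

\subsection{Two involutions}

The first involution is best seen on walks, for which we recall the following from~\cite{PPP}.
Walks are the maximal strings of the blossoming quiver, a gentle extension of~$\bar Q$ in which each original vertex has two incoming and two outgoing arrows.
Let~$F$ be a facet of the non-kissing complex.
\begin{enumerate}[(a)]
\item Each arrow~$\alpha$ has a \defn{distinguished walk} in~$F$, the greatest walk through~$\alpha$ in the countercurrent order. The straight walk through~$\alpha$ is the least one~\cite[Def.~2.25 and the discussion before it]{PPP}.
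\item If a bending walk of~$F$ is distinguished at~$\alpha$, then the walk replacing it under a flip is distinguished, in the new facet, at an arrow~$\alpha'$ such that~$\alpha\alpha'$ or~$\alpha'\alpha$ is a relation~\cite[Prop.~2.33 and Rem.~2.34]{PPP}.
\item The $\mathbf{g}$-vectors of the bending walks of~$F$ form a basis~\cite[Prop.~4.16]{PPP}. In particular, each vertex of~$Q$ is a peak or a deep of some walk of~$F$.
\end{enumerate}

\begin{lemma}
\label{lem:loop}
A gentle bound quiver of finite type with a loop has an even number of torsion classes.
\end{lemma}

\begin{proof}
Let~$\lambda$ be a loop at a vertex~$x$, and let~$F$ be a facet.
By~(c), some bending walk of~$F$ uses both arrows entering~$x$ or both arrows leaving~$x$.
This walk contains~$\lambda$.
By~(a), the distinguished walk of~$F$ at~$\lambda$ is therefore bending.
Flip it to get a facet~$F' \ne F$.
We have~$\lambda^2 \in I$, and gentleness forbids any other relation of length two involving~$\lambda$.
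By~(b), the new walk is thus the distinguished walk of~$F'$ at~$\lambda$.
Hence~$F \mapsto F'$ is an involution without fixed points, and we conclude by Theorem~\ref{thm:PPP}.
\end{proof}

\begin{lemma}
\label{lem:duality}
A double chain has an even number of torsion classes.
\end{lemma}

\begin{proof}
Exchanging each~$\delta_j$ with~$\gamma_j$ defines an anti-involution of the algebra which fixes the vertices.
It induces a duality~$M \mapsto M^*$ on modules, with~$M^{**} \cong M$, which fixes every simple module.
The map~$\cT \mapsto (\cT^\perp)^*$ is then an involution on torsion classes.
It has no fixed point, since a simple module belongs to exactly one of~$\cT$ and~$\cT^\perp$.
\end{proof}

\subsection{Blocked vertices}

\begin{proposition}
\label{prop:blocked}
Let~$v$ be a free, non-isolated vertex of a gentle bound quiver~$\bar Q$ of finite type without loops.
If~$v$ is blocked in both~$\bar Q$ and~$\bar Q\rev$, then the connected component of~$v$ is a double chain with~$v$ as an extreme vertex.
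\end{proposition}

\begin{proof}
We use Notation~\ref{not:path}, and write~$p$ for the analogue of~$q$ in~$\bar Q\rev$.
By assumption, $\gamma_j$ goes from~$w_{j+1}$ to~$w_j$ for all~$0 \le j < q$.
For~$1 \le i < q$, the arrows entering~$w_i$ are~$\delta_{i-1}$ and~$\gamma_i$, and we have~$\delta_{i-1}\delta_i \notin I$.
Gentleness therefore gives
\begin{equation}
\label{eq:local}
\gamma_{i-1} \ne \delta_i
\quad\Longrightarrow\quad
\delta_{i-1}\gamma_{i-1} \in I, \quad \gamma_i\delta_i \in I \quad\text{and}\quad \gamma_i\gamma_{i-1} \notin I.
\end{equation}

We first claim that~$\delta_j\gamma_j \in I$ for all~$j < q$.
Otherwise, take the least~$j$ for which this fails, that is, for which~$\gamma_j = \delta_{j+1}$.
By~\eqref{eq:local}, the path~$\delta_0 \cdots \delta_j \gamma_j \cdots \gamma_0$ lies outside~$I$.
It first returns to~$v$ after~$2j+2$ arrows, so that~$q = 2j+1$.
This is impossible since~$q$ is even.

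The conclusion of~\eqref{eq:local} thus holds for all~$1 \le i < q$.
In particular, the path~$\gamma_{q-1} \cdots \gamma_0$ lies outside~$I$, which shows that~$p \ge q$.
By symmetry, $p = q$.
As~$v$ is not isolated, this even number is at least~$2$.

Next, the vertices~$w_1, \dots, w_q$ are distinct.
Suppose that~$w_i = w_\ell$ with~$i < \ell$ and~$\ell - i$ minimal.
We have~$\ell \ge i+2$, as there is no loop.
The arrow~$\delta_{\ell-1}$ enters~$w_i$ and differs from~$\delta_{i-1}$, so it equals~$\gamma_i$, and hence~$w_{\ell-1} = w_{i+1}$.
This contradicts the claim if~$\ell = i+2$, and the minimality of~$\ell - i$ otherwise.

We have found a double chain on~$w_0, \dots, w_q$, and it remains to rule out further arrows at its vertices.
There are none at~$v$, which is free, nor at~$w_1, \dots, w_{q-1}$, which already have four arrows.
Consider an arrow~$\beta \ne \gamma_{q-1}$ leaving~$w_q$.
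Since~$\delta_{q-1}\gamma_{q-1} \in I$, we have~$\delta_{q-1}\beta \notin I$.
By the definition of~$q$, the arrow~$\beta$ must end at~$v$, so~$\beta = \gamma_0$.
But~$\gamma_0$ starts at~$w_1 \ne w_q$, a contradiction.
Since~$p = q$, the same argument in~$\bar Q\rev$ excludes an arrow other than~$\delta_{q-1}$ entering~$w_q$.
\end{proof}

\section{Hamiltonian cycles}
\label{sec:cycles}

For quivers with three vertices, we rely on a result of D.~Holton and B.~McKay.

\begin{theorem}[\cite{HoltonMcKay}]
\label{thm:HM}
Every $3$-connected cubic planar graph with at most~$36$ vertices has a Hamiltonian cycle.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We proceed by induction on the number~$n$ of vertices.
For~$n = 2$, the graph is finite, connected and $2$-regular, so it is a cycle.
Let~$n \ge 3$, and choose a free vertex~$v$ by Proposition~\ref{prop:free}.
It is serial by Lemma~\ref{lem:comparison}.
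Denote by~$A$ and~$A'$ the algebras of~$\bar Q$ and~$\bar Q \ssm v$.
By induction, $\cG(A')$ has a Hamiltonian cycle, of length~$N = |\tors A'|$.

If~$v$ is isolated, then~$\cG(A)$ is the product of~$\cG(A')$ with an edge.
We get a Hamiltonian cycle by following a Hamiltonian path in one copy of~$\cG(A')$ and returning along it in the other.
If~$N$ is even, then Lemma~\ref{lem:zigzag} applies.
We can thus assume that~$v$ is not isolated and that~$N$ is odd.
Since~$\cG(A')$ is $(n-1)$-regular, $n$ is odd.
By Lemma~\ref{lem:loop}, the quiver~$\bar Q \ssm v$ has no loop, and hence neither does~$\bar Q$.
Two cases remain.

\medskip\noindent
\textbf{Case~$n \ge 5$.}
Suppose that~$v$ is blocked in both~$\bar Q$ and~$\bar Q\rev$.
By Proposition~\ref{prop:blocked}, some connected component of~$\bar Q \ssm v$ is a double chain.
The number of torsion classes is multiplicative over components, so Lemma~\ref{lem:duality} shows that~$N$ is even, a contradiction.
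Reversing the quiver changes neither~$\cG(A)$ nor~$\cG(A')$, so we may assume that~$v$ is not blocked in~$\bar Q$.
Proposition~\ref{prop:odd} then gives a Hamiltonian cycle.

\medskip\noindent
\textbf{Case~$n = 3$.}
The quiver~$\bar Q \ssm v$ has two vertices and no loop.
It has no parallel arrows, as it is of finite type.
It therefore has no arrow, one arrow, or two opposite arrows, and~$N$ equals~$4$, $5$ or~$6$ respectively.
So it has a single arrow, and~$N = 5$.

By Lemma~\ref{lem:comparison}, a non-simple brick supported at~$v$ is given by one of at most two letters leaving~$v$, followed by one of the two strings of~$\bar Q \ssm v$ which start at the end of this letter.
There are thus at most five bricks supported at~$v$.
As the labels along a chain are distinct, each fiber has at most six elements, and~$\cG(A)$ has at most~$30$ vertices.
By Theorem~\ref{thm:PPP}, it is the graph of a simple $3$-polytope, so it is cubic, planar and $3$-connected.
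We conclude by Theorem~\ref{thm:HM}.
\end{proof}

\begin{remark}
\label{rem:D4}
Serial vertices need not exist beyond gentle algebras.
Consider the path algebra of the quiver with three arrows~$a \to c$, $a' \to c$ and~$a'' \to c$.
The two indecomposable modules with supports~$\{a, a', c\}$ and~$\{a, a'', c\}$ are Hom-orthogonal bricks.
Hence neither~$a$ nor~$c$ is serial, and by symmetry no vertex is.
\end{remark}

\begin{question}
Is the support $\tau$-tilting graph Hamiltonian for every $\tau$-tilting finite algebra with at least two vertices?
\end{question}


\end{document}
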